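# Forcing quasirandomness is undecidable for pairs of graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Graham and Wilson asked in 1989 for a characterization of the families of graphs whose densities force quasirandomness. We show that there is no algorithmic characterization, even for families of two graphs. This holds at each fixed density, and also for forcing at all densities. We further show that the two-term inequality $t(H_1,G)\ge t(H_2,G)$ is undecidable over graphs $G$ of edge density at least any fixed $\rho\in(0,1)$.

## 1. Introduction

Write $t(F,W)$ for the homomorphism density of a graph $F$ in a graphon $W$, and $e(F)$ for the number of edges of $F$. A family $\mathcal F$ of graphs is **$p$-forcing** if every graphon $W$ with
$$t(F,W)=p^{e(F)}\quad\text{for all }F\in\mathcal F$$
equals $p$ almost everywhere. Equivalently, every graph sequence with these limiting densities is $p$-quasirandom [Lo]. The family is **forcing** if it is $p$-forcing for every $p\in(0,1)$.

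Chung, Graham and Wilson [CGW], working with $p=1/2$, showed that $\{K_2,C_4\}$ forces quasirandomness. They asked for a characterization of all such families; see also [ShT].

### Previous results

Many forcing pairs are known. They include $\{K_2,K_{s,t}\}$ for $s,t\ge2$ [SkT], further bipartite pairs [CFS], and pairs containing a triangle [RS]. Every graph with an edge belongs to some forcing pair [HPS]. On the other hand, the family of all cliques is not $p$-forcing for any $p$ [ShT]. The forcing conjecture proposed an answer for pairs $\{K_2,H\}$. It implies Sidorenko's conjecture, to which a counterexample was announced in 2026 [O]; we do not use that result. To our knowledge, the decidability of forcing was unknown, even for arbitrary finite families.

Hatami and Norin [HN] proved that linear inequalities between homomorphism densities are undecidable. Blekherman, Raymond and Wei [BRW] proved an analogue for weighted graphs. These results use sums of many densities, which a forcing family cannot prescribe. The two-term case is the homomorphism domination problem [KR]. It is the graph form of bag containment of conjunctive queries, whose decidability has been open since 1993; see [AD] for a recent account.

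### New results

**Theorem 1.** *Fix any real $p\in(0,1)$. The set of $p$-forcing pairs $\{H_1,H_2\}$ is not recursively enumerable, and in particular it is undecidable. This remains true for graphs of maximum degree at most $4$ in which every block is an edge or an even cycle.*

**Theorem 2.** *No algorithm decides whether a given pair of graphs is forcing.*

**Theorem 3.** *Fix any real $\rho\in(0,1)$. No algorithm decides, given bipartite graphs $H_1,H_2$, whether $t(H_1,G)\ge t(H_2,G)$ for all graphs $G$ with $t(K_2,G)\ge\rho$.*

Thus the question of Chung, Graham and Wilson has no algorithmic answer under either convention for the density. Two graphs is the least possible number: a single graph is never $p$-forcing, as one sees by rescaling a small nonconstant perturbation of $p$. Theorem 1 also shows that no sound system of finite, mechanically checkable certificates can certify all $p$-forcing pairs.

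Our graphs are disconnected. We make no claim about pairs of the special form $\{K_2,H\}$, or about $\rho=0$ in Theorem 3.

### Method

The key idea for Theorems 1 and 3 comes from the work of Hancock, Král', Krnc and Volec on locally common graphs [HKKV, Sections 3–4]. They use a Vandermonde argument to prescribe power sums of eigenvalues, and they place the eigenfunctions on separate intervals. This controls the rooted densities of several odd cycles independently, while the density of a longer even cycle stays arbitrarily small.

We adapt their construction to even cycles and use the rooted cycle densities to store an arbitrary tuple of symmetric matrices in one nearly constant graphon. The leading term of $\log t(H_1,W)-\log t(H_2,W)$ is then the trace of a prescribed noncommutative polynomial. Positivity of such traces is undecidable by $\mathrm{MIP}^*=\mathrm{RE}$ [JNVWY]. Additional components absorb all error terms, in the spirit of [KVW].

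Theorem 2 has a separate proof, given in Section 7.

### Notation

A *kernel* is a bounded measurable function $[0,1]^2\to\mathbb R$. A *graphon* is a symmetric kernel with values in $[0,1]$. We identify kernels with integral operators on real $L^2[0,1]$, so products and powers of kernels are operator products. We write $J$ for the all-ones kernel, which is the orthogonal projection onto the constants, and $f\otimes g$ for the kernel $f(x)g(y)$.

For $r<\infty$, $\|A\|_r$ is the Schatten norm, so $\|A\|_2$ is the $L^2$ norm of the kernel. We write $\|A\|_\infty$ for the supremum norm of the kernel. For symmetric $W$, the function $W^\ell(x,x)$ is the density of $C_\ell$ rooted at $x$.

## 2. An undecidable trace inequality

Call a noncommutative polynomial $P$ *trace-positive* if $\operatorname{tr}P(M_1,\dots,M_k)\ge0$ for all real symmetric matrices $M_1,\dots,M_k$ of any common size.

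The next lemma follows from [JNVWY] and the description of quantum correlations by positive semidefinite matrices [SV]. See [LP, MSZ] for related statements. We include a proof of the form we need.

**Lemma 4.** *From a Turing machine $\mathcal M$ one can compute a homogeneous noncommutative polynomial $P$ of degree $4$, with integer coefficients, that is trace-positive if and only if $\mathcal M$ does not halt.*

*Proof.* A *game* consists of two disjoint finite question sets, a rational probability distribution $\mu$ on their product, a finite answer set, and a predicate $D(x,y,i,j)\in\{0,1\}$. Its *value* is the supremum of
$$\sum_{x,y,i,j}\mu(x,y)D(x,y,i,j)\,\langle\psi,(A^x_i\otimes A^y_j)\psi\rangle .$$
Here $\psi$ is a unit vector in a tensor product of two finite-dimensional complex Hilbert spaces. For each question $x$, the operators $A^x_i$ are positive semidefinite and sum to the identity.

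The theorem of [JNVWY] computes from $\mathcal M$ a game whose value is $1$ if $\mathcal M$ halts and at most $1/2$ otherwise. Let $m$ be its total number of questions. For positive semidefinite matrices $\sigma$ and $E^x_i$, put
$$\omega(E)=\sum_{x,y,i,j}\mu(x,y)D(x,y,i,j)\operatorname{tr}(E^x_iE^y_j),\qquad \sigma_x=\sum_iE^x_i .$$

The value of the game equals the supremum of $\omega(E)$ subject to $\|\sigma\|_2=1$ and $\sigma_x=\sigma$ for all questions $x$. Indeed, for $\psi=\sum_{r,s}\sigma_{rs}\,e_r\otimes e_s$ we have
$$\langle\psi,(A\otimes B^{\mathsf T})\psi\rangle=\operatorname{tr}\big(\sigma^{1/2}A\sigma^{1/2}\cdot\sigma^{1/2}B\sigma^{1/2}\big).$$
By the Schmidt decomposition, every state has this form after enlarging a space and choosing bases. Conversely, the matrices $\sigma^{-1/2}E^x_i\sigma^{-1/2}$ sum to the identity on the range of $\sigma$. Real matrices suffice, since regarding $\mathbb C^n$ as $\mathbb R^{2n}$ doubles all the traces involved.

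Now define
$$Q=3\operatorname{tr}\sigma^2-4\omega(E)+6m\sum_x\operatorname{tr}(\sigma_x-\sigma)^2 .$$
If $\mathcal M$ halts, then $Q$ takes a negative value.

Suppose that $\mathcal M$ does not halt, and let $\sigma,E^x_i$ be arbitrary positive semidefinite matrices. Put $\delta=\sum_x\|\sigma_x-\sigma\|_2$ and $\sigma'=\sigma+\sum_x(\sigma_x-\sigma)_+$, where $+$ denotes the positive part. Each $\sigma'-\sigma_x$ is positive semidefinite. Adding it to one of the $E^x_i$ makes their sum $\sigma'$ and does not decrease $\omega$. Hence
$$4\omega(E)\le2\|\sigma'\|_2^2\le2(\|\sigma\|_2+\delta)^2\le3\|\sigma\|_2^2+6\delta^2 .$$
Since $\delta^2\le m\sum_x\|\sigma_x-\sigma\|_2^2$, we get $Q\ge0$.

To obtain $P$, write $\sigma$ and each $E^x_i$ as the square of a new symmetric variable and clear denominators. ∎

If this $P$ is trace-positive, then its trace is also nonnegative on self-adjoint Hilbert–Schmidt operators. This follows by approximating them in $\|\cdot\|_2$ by finite-dimensional compressions.

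## 3. The graphs

Fix $P=P(X_1,\dots,X_k)$ from Lemma 4, and expand
$$P(X_1-X_0,\dots,X_k-X_0)=\sum_{w\in\{0,\dots,k\}^4}c_wX_w,\qquad X_w=X_{w_1}X_{w_2}X_{w_3}X_{w_4}.$$
We use the same notation for words in other indexed families of operators. Let $n_a(w)$ be the number of occurrences of $a$ in $w$. On commuting variables, this polynomial and its first derivatives vanish at $(1,\dots,1)$. Therefore
$$\sum_wc_w=0,\qquad\sum_wc_w\,n_a(w)=0\quad(0\le a\le k).\tag{1}$$

Put $\ell_a=2a+2$ for $1\le a\le k$, and $L=\ell_k+1$. Define the following graphs.

- $F_0$ is the path with $2L$ edges.
- For $a\ge1$, $F_a$ is the same path with a cycle of length $\ell_a$ attached at its midpoint.
- For a word $w$ of length $4$ or $6$, $G_w$ is obtained by joining $F_{w_1},F_{w_2},\dots$ end to end in a ring.

Write $a^6$ for the word $aaaaaa$. For $N\ge1$, define the disjoint unions
$$H_1^N=\bigsqcup_{c_w>0}c_w\,G_w\ \sqcup\ \bigsqcup_{a=0}^kN\,G_{a^6},\qquad
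H_2^N=\bigsqcup_{c_w<0}|c_w|\,G_w\ \sqcup\ \bigsqcup_{a=0}^k6N\,F_a .$$
These graphs are computable from $\mathcal M$ and $N$. They have maximum degree at most $4$, and each block is an edge or an even cycle. By (1), they have the same number of edges.

If $F$ is bipartite with $v$ vertices and $W$ is a graphon, two applications of Jensen's inequality give
$$t(F,W)\ge t(K_{v,v},W)\ge t(K_2,W)^{v^2}.\tag{2}$$

Let $W$ be a nonnegative symmetric kernel with positive integral. Let $D_0$ be the identity. For $a\ge1$, let $D_a$ be multiplication by $W^{\ell_a}(x,x)$. Put
$$T_a=\frac{W^LD_aW^L}{t(F_a,W)} .$$
The numerator is the density of $F_a$ rooted at the ends of its path. So $T_a$ is a nonnegative symmetric kernel with integral $1$. Define
$$\Psi(W)=\sum_wc_w\log\operatorname{tr}T_w,\qquad\Lambda(W)=\sum_{a=0}^k\log\operatorname{tr}T_a^6 .$$
We have $t(G_w,W)=\operatorname{tr}T_w\cdot\prod_at(F_a,W)^{n_a(w)}$, so (1) gives
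$$\log t(H_1^N,W)-\log t(H_2^N,W)=\Psi(W)+N\Lambda(W).\tag{3}$$

## 4. When $P$ is trace-positive

**Proposition 5.**

1. *We have $\Lambda(W)\ge0$, with equality only if $W$ is constant.*
2. *If $P$ is trace-positive and $\rho>0$, there is $N_0$ such that $\Psi(W)\ge-N_0\Lambda(W)$ for every graphon $W$ with $t(K_2,W)\ge\rho$.*

*Proof.* Put
$$r_a=T_a1-1,\qquad X_a=(\mathrm{Id}-J)T_a(\mathrm{Id}-J),\qquad Y_a=r_a\otimes1+1\otimes r_a .$$
Then $r_a\perp1$ and $T_a=J+X_a+Y_a$. Conjugation by the reflection $R=2J-\mathrm{Id}$ fixes $J+X_a$ and negates $Y_a$.

The operator norm of $T_a$ is at least $\|T_a1\|=(1+\|r_a\|^2)^{1/2}$. Also $J+X_a=\frac12(T_a+RT_aR)$, so $\|J+X_a\|_6\le\|T_a\|_6$. These two facts give
$$\operatorname{tr}T_a^6\ge1+\|r_a\|^2,\qquad\operatorname{tr}T_a^6\ge1+\|X_a\|_6^6 .\tag{4}$$
Hence $\Lambda\ge0$. If $\Lambda=0$, then $T_0=J$, so $W^{2L}$ is a multiple of $J$. Since $W$ is self-adjoint, $W$ is a multiple of $J$ too. This proves part 1.

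For part 2, all implied constants depend only on $P$ and $\rho$. By (2), there is a constant $b\ge1$ such that $\|T_a\|_\infty\le b$ and $\operatorname{tr}T_w\ge1/b$ for all $a$ and all words $w$ of length $4$. Put
$$\Delta=\sum_a(\operatorname{tr}T_a^6-1).$$
Then $\Delta=O(1)$. Since $s-1\le b^6\log s$ on $[1,b^6]$, we also have $\Delta\le b^6\Lambda$.

Expand $\operatorname{tr}T_w$, writing each factor as $(J+X_a)+Y_a$.

- The term with no $Y$ equals $1+\operatorname{tr}X_w$.
- A term with exactly one $Y$ has trace zero, because conjugation by $R$ negates it.
- Every other term is $O(\Delta)$. Indeed, $\|Y_a\|_2^2=2\|r_a\|^2\le2\Delta$ by (4), and all factors have operator norm at most $b$.

Thus
$$\operatorname{tr}T_w-1=\operatorname{tr}X_w+O(\Delta).\tag{5}$$

The Cauchy–Schwarz inequality for eigenvalues, together with (4), gives
$$\|X_a\|_4^8\le\|X_a\|_2^2\,\|X_a\|_6^6\le b^2\Delta .$$
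By Hölder's inequality for Schatten norms, $(\operatorname{tr}X_w)^2\le b^2\Delta$. So (5) gives $(\operatorname{tr}T_w-1)^2=O(\Delta)$. As $\operatorname{tr}T_w\ge1/b$, Taylor's theorem yields
$$\log\operatorname{tr}T_w=\operatorname{tr}X_w+O(\Delta).$$
Summing with weights $c_w$, we obtain
$$\Psi(W)=\operatorname{tr}P(X_1-X_0,\dots,X_k-X_0)+O(\Delta).$$
The trace is nonnegative and $\Delta\le b^6\Lambda$, which proves part 2. ∎

## 5. When $P$ is not trace-positive

Partition $[0,1]$ into equal intervals $I_1,\dots,I_q$. A *step function* is a function $g$ that is constant on each $I_i$; write $g(I_i)$ for its value there.

The next lemma is our version of the construction in [HKKV]. For odd cycles, one can subtract a contribution by negating eigenvalues. For even cycles, we instead add that contribution on every other interval.

**Lemma 6.** *For all $q$ and $C,\delta>0$ there is $C'$ with the following property. Given step functions $g_1,\dots,g_k$ bounded in absolute value by $C$, there are constants $\kappa_a\in[0,C']$ and a symmetric kernel $Z=Z_1+\dots+Z_q$ such that:*

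1. *$Z_i$ is supported on $I_i\times I_i$, and $Z_i1=0$;*
2. *$Z^{\ell_a}(x,x)=\kappa_a+g_a(x)$ for $1\le a\le k$;*
3. *$\operatorname{tr}Z^{8L}\le\delta$ and $\|Z\|_\infty\le C'$.*

*Proof.* For a finite multiset $\Theta$ of reals, write $m_\ell(\Theta)=\sum_{\theta\in\Theta}\theta^\ell$.

The matrix $(j^{\ell_b})_{b,j\in[k]}$ is a Vandermonde matrix in the numbers $j^2$ with rescaled columns, so it is invertible. Clear denominators in its inverse and separate the positive and negative entries. This gives an integer $d>0$ and finite multisets $\Theta_a^\pm$ of elements of $[k]$ with
$$m_{\ell_b}(\Theta_a^+)-m_{\ell_b}(\Theta_a^-)=d\,\mathbf 1_{a=b}.$$

Let $\nu$ be a large integer and let $s\in[0,2C]$. Form $\Theta_a^\pm(s)$ by multiplying each element of $\Theta^\pm_a$ by $(s/(d\nu))^{1/\ell_a}$ and repeating it $\nu$ times. Then, uniformly in $s$,
$$m_{\ell_b}(\Theta_a^+(s))-m_{\ell_b}(\Theta_a^-(s))=s\,\mathbf 1_{a=b},\qquad m_{8L}(\Theta_a^\pm(s))=O(\nu^{1-8L/\ell_a}).$$

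Put $s_{a,i}=(g_a(I_i)+C)/q$. Let $\Xi_i$ be the multiset union, over all $a$, of $\Theta_a^+(s_{a,i})$ and of the $\Theta_a^-(s_{a,j})$ with $j\ne i$. Then
$$m_{\ell_b}(\Xi_i)=s_{b,i}+\sum_{a=1}^k\sum_{j=1}^qm_{\ell_b}(\Theta_a^-(s_{a,j})),\tag{6}$$
and the double sum does not depend on $i$. Since $8L>\ell_a$, we can fix $\nu$, independently of the $g_a$, so that $\sum_im_{8L}(\Xi_i)\le\delta$.

List $\Xi_i$ as $\theta_1,\theta_2,\dots$. Let $h_1,h_2,\dots$ be Rademacher functions on $I_i$: they are orthogonal, have mean zero, equal $\pm1$ on $I_i$, and vanish elsewhere. Set
$$Z_i=q\sum_j\theta_j\,h_j\otimes h_j .$$
Then $Z^\ell(x,x)=q\,m_\ell(\Xi_i)$ for $x\in I_i$, so (6) gives property 2. Also $\operatorname{tr}Z^{8L}=\sum_im_{8L}(\Xi_i)\le\delta$. The number and sizes of the $\theta_j$ are bounded independently of the $g_a$, which gives $C'$. ∎

**Proposition 7.** *Suppose that $P$ is not trace-positive. For all $N\ge1$ and $\eta\in(0,1)$ there are symmetric kernels $V^-,V^+$ such that:*

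- *$\|V^\pm-J\|_\infty\le\eta$;*
- *$\Psi+N\Lambda$ is negative at $V^-$ and positive at $V^+$;*
- *no convex combination of $V^-$ and $V^+$ is constant.*

*Proof.* Choose real symmetric $n\times n$ matrices with $\operatorname{tr}P(M_1,\dots,M_k)=-\gamma<0$.

*Step 1: storing the matrices in functions.* Take $q=6^n$. Let $\xi_1,\dots,\xi_n$ be independent step functions, each taking the values $\sqrt3,-\sqrt3,0$ with probabilities $\frac16,\frac16,\frac23$. Their first four moments are $0,1,0,3$. Put
$$B=\sum_j\xi_j\otimes\xi_j,\qquad f_a=\frac12\Big(\sum_{j,j'}(M_a)_{jj'}\xi_j\xi_{j'}-\operatorname{tr}M_a\Big).$$
Then $B$ is the orthogonal projection onto the span of the $\xi_j$. The moments give
$$\int f_a=0,\qquad\int f_a\xi_j=0,\qquad\int f_a\xi_j\xi_{j'}=(M_a)_{jj'} .\tag{7}$$
Let $\hat f_a$ denote multiplication by $f_a$. By (7), $B\hat f_aB$ has matrix $M_a$ in the orthonormal basis $\xi_1,\dots,\xi_n$.

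*Step 2: storing the functions in cycle densities.* Choose $\delta>0$ with
$$\delta\max_x|P(f_1(x),\dots,f_k(x))|\le\gamma/2 .$$
For $\varepsilon\in(0,1]$, apply Lemma 6 to
$$g_a=\varepsilon^{\ell_k-\ell_a}f_a-\sum_j\xi_j^2 .$$
These functions are bounded independently of $\varepsilon$. Hence so are the resulting $Z$ and $\kappa_a$. Put
$$U=B+Z,\qquad V^-=J+\varepsilon U .$$
For small $\varepsilon$ we have $\|V^--J\|_\infty\le\eta$.

The operator $Z$ annihilates step functions, and $B1=0$. So the product of any two different operators among $J,B,Z$ is zero. Consequently
$$(V^-)^{\ell_a}(x,x)=1+\varepsilon^{\ell_a}\Big(\sum_j\xi_j(x)^2+\kappa_a+g_a(x)\Big)=\beta_a+\varepsilon^{\ell_k}f_a(x),$$
where $\beta_a=1+\varepsilon^{\ell_a}\kappa_a\to1$ as $\varepsilon\to0$.

*Step 3: the leading term.* By (7), $Jf_a=Uf_a=0$. For $a\ge1$ it follows that
$$(V^-)^LD_a(V^-)^L=\beta_a\big(J+\varepsilon^{2L}U^{2L}\big)+\varepsilon^{2L+\ell_k}\,U^L\hat f_aU^L .$$
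This kernel has integral $\beta_a$. Also $Z\hat f_aB=B\hat f_aZ=0$, because $\hat f_a$ preserves step functions. Therefore $T_a=J+X_a$ with $JX_a=X_aJ=0$, where
$$X_0=\varepsilon^{2L}U^{2L},\qquad X_a-X_0=\frac{\varepsilon^{2L+\ell_k}}{\beta_a}\Big(B\hat f_aB+\sum_{i=1}^qf_a(I_i)Z_i^{2L}\Big).$$
The $q+1$ summands in the bracket act on mutually orthogonal subspaces that do not depend on $a$. Since $P$ is homogeneous of degree $4$,
$$\begin{aligned}\sum_wc_w\operatorname{tr}X_w&=\varepsilon^{8L+4\ell_k}\Big(\operatorname{tr}P\big((M_a/\beta_a)_a\big)+\sum_iP\big((f_a(I_i)/\beta_a)_a\big)\operatorname{tr}Z_i^{8L}\Big)\\&\le\varepsilon^{8L+4\ell_k}\big(-\gamma/2+o(1)\big).\end{aligned}$$

We have $\|X_a\|_2=O(\varepsilon^{2L})$. Hence $\log\operatorname{tr}T_w=\operatorname{tr}X_w+O(\varepsilon^{16L})$ and $\Lambda(V^-)=O(\varepsilon^{12L})$. Since $8L+4\ell_k=12L-4$,
$$\Psi(V^-)+N\Lambda(V^-)\le\varepsilon^{12L-4}\big(-\gamma/2+o(1)\big),$$
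which is negative for small $\varepsilon$.

*Step 4: the other sign.* Define $V^+$ in the same way and with the same small $\varepsilon$, but with every $f_a$ replaced by $0$. Every convex combination of $V^-$ and $V^+$ maps $\xi_1$ to $\varepsilon\xi_1$, so it is not constant. At $V^+$ all the $T_a$ coincide, so $\Psi(V^+)=0$ by (1). Finally, $\Lambda(V^+)>0$ by Proposition 5(1). ∎

## 6. Proofs of Theorems 1 and 3

*Proof of Theorem 1.* Let $e=e(H_1^N)=e(H_2^N)$. Let $\widehat H_i^N$ be the disjoint union of $H_i^N$ and $e$ copies of $K_2$. We claim that
$$\mathcal M\text{ does not halt}\iff\{\widehat H_1^N,\widehat H_2^N\}\text{ is $p$-forcing for some }N\ge1.\tag{8}$$

Suppose that $\mathcal M$ does not halt. Take $N>N_0$, where $N_0$ comes from Proposition 5 with $\rho=p^2$. Let $W$ be a graphon with $t(\widehat H_i^N,W)=p^{2e}$ for $i=1,2$. Then $t(K_2,W)^e\ge p^{2e}$, so $t(K_2,W)\ge p^2$. By (3),
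$$0=\Psi(W)+N\Lambda(W)\ge(N-N_0)\Lambda(W).$$
Thus $\Lambda(W)=0$ and $W$ is constant. The constant must be $p$.

Suppose that $\mathcal M$ halts, and let $N$ be arbitrary. Choose $\eta>0$ with $p(1+\eta)\le1-\eta$. By Proposition 7, (3) and the intermediate value theorem, there is a nonconstant symmetric kernel $V$ with values in $[1-\eta,1+\eta]$ such that
$$t(\widehat H_1^N,V)=t(\widehat H_2^N,V).$$
This common value is $\tau^{2e}$ for some $\tau\in[1-\eta,1+\eta]$. Then $(p/\tau)V$ is a nonconstant graphon in which both densities equal $p^{2e}$. This proves (8).

If the $p$-forcing pairs in the stated class were recursively enumerable, (8) would let us enumerate the non-halting Turing machines. That is impossible. Note that the argument does not require $N_0$ or $p$ to be computable. ∎

*Proof of Theorem 3.* If $\mathcal M$ does not halt, Proposition 5 and (3) give an $N$ such that $t(H_1^N,G)\ge t(H_2^N,G)$ whenever $t(K_2,G)\ge\rho$.

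If $\mathcal M$ halts, let $N$ be arbitrary and choose $\eta>0$ with $(1-\eta)/(1+\eta)>\rho$. The graphon $W=V^-/(1+\eta)$ has density greater than $\rho$ and satisfies $t(H_1^N,W)<t(H_2^N,W)$. Every graphon is a limit of finite graphs, so some finite graph satisfies both strict inequalities.

A decision algorithm would therefore enumerate the non-halting machines, by a search over $N$. ∎

## 7. Forcing at all densities

The constant $N_0$ above depends on $p$, so Theorem 2 needs a different reduction. We use two results about groups.

- **Bridson and Wilton [BW].** No algorithm decides whether a finitely presented group has a nontrivial finite quotient.
- **Mal'cev [Ma].** Every finitely generated subgroup of $GL_n(\mathbb R)$ is residually finite.

Given $\Gamma=\langle\gamma_1,\dots,\gamma_k\mid\mathcal R\rangle$, with $k\ge1$ and each relator a nonempty word, we construct a pair that is forcing if and only if $\Gamma$ has no nontrivial finite quotient. This proves Theorem 2.

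Equality in the Cauchy–Schwarz inequality is a standard source of forcing pairs [HPS, RS]. Marking vertices by homomorphically incomparable graphs is also standard [HeN]. Groups were used in a similar spirit for conditional independence problems in [Li, KY].

### The pair

The *types* are the symbol $*$ and the pairs $(a,i)$ with $0\le a\le k$ and $1\le i\le3$. For each type $\tau$, choose a connected, triangle-free, non-bipartite graph $Q_\tau$, with no homomorphism between two different ones.

Such graphs exist by Erdős's theorem on girth and chromatic number [E]. Give each graph a larger chromatic number than all the earlier ones, and girth larger than their numbers of vertices. They can be found by exhaustive search.

To *mark* a vertex with type $\tau$, join it to every vertex of a new copy of $Q_\tau$. For $0\le a\le k$, take a path on five vertices and mark them, in order, with
$$*,\quad(a,1),\quad(a,2),\quad(a,3),\quad * .$$
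For a graphon $W$, let $A_a(x,y)$ be the density of this graph rooted at the first and last vertices of the path. For $r\in\mathcal R$, let $r(A)$ be the product obtained by substituting $A_a$ for $\gamma_a$ and $A_a^{\mathsf T}$ for $\gamma_a^{-1}$. Put
$$\psi(x)=(A_0A_0^{\mathsf T})(x,x),\qquad\varphi(x)=\prod_{a=1}^k(A_aA_0^{\mathsf T})(x,x),\qquad h=W\varphi .$$

Write $u\propto v$ if $u,v$ are nonzero in $L^2$ and $u=cv$ almost everywhere for some constant $c>0$. Consider the following conditions.

**(A)** $A_aA_a^{\mathsf T}\propto A_0$ and $A_a^{\mathsf T}A_a\propto A_0$ for $0\le a\le k$, and $r(A)\propto A_0$ for $r\in\mathcal R$.

**(B)** $W\psi\propto1$.

**(C)** $h(x)h(y)\,W^2(x,y)\propto h(x)h(y)$.

In each condition $u\propto v$, both sides are rooted densities of simple graphs with one root or with two nonadjacent roots. Gluing along the roots expresses $\int u^2$, $\int v^2$ and $\int uv$ as densities of simple graphs. Taking disjoint unions, we compute graphs $H_1,H_2$ with
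$$t(H_1,W)=\prod\Big(\int u^2\int v^2\Big),\qquad t(H_2,W)=\prod\Big(\int uv\Big)^2,$$
where the products run over all the conditions. The two graphs have the same number $e$ of edges. By the equality case of Cauchy–Schwarz,
$$t(H_1,W)=t(H_2,W)>0\iff W\text{ satisfies (A), (B) and (C)}.\tag{9}$$

### If $\Gamma$ has no nontrivial finite quotient

Suppose that $t(H_1,W)=t(H_2,W)=p^e$ for some $p\in(0,1)$. Then (A)–(C) hold.

Since $A_0A_0^{\mathsf T}\propto A_0$, the operator $A_0$ is a positive multiple of a nonzero orthogonal projection. Its range $\mathcal E$ is finite-dimensional, because $A_0$ is Hilbert–Schmidt.

By (A), each $A_a$ vanishes on $\mathcal E^\perp$ and acts on $\mathcal E$ as a positive multiple of an orthogonal map $O_a$. For each relator $r$, the map $r(O)$ is orthogonal and is a positive multiple of the identity. So it is the identity, and $\gamma_a\mapsto O_a$ defines a representation of $\Gamma$.

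By Mal'cev's theorem, the image of this representation is trivial. Hence $A_a\propto A_0$ for all $a$, and so $\varphi(x)\propto\psi(x)^k$. Thus $\varphi$ and $\psi$ have the same support up to a null set.

By (B), $W\psi>0$ almost everywhere. Since $W\ge0$, also $h=W\varphi>0$ almost everywhere. Now (C) says that $W^2$ is a multiple of $J$. So $W$ is constant, and the constant is $p$. The pair is forcing.

### If $\Gamma$ has a nontrivial finite quotient $\Sigma$

We build an edge-weighted graph. All weights are $1$ unless stated otherwise. For $s\in\Sigma$, put $\pi_0(s)=s$ and $\pi_a(s)=s\gamma_a$ for $a\ge1$.

Start with the elements of $\Sigma$ as vertices. Call them *points* and give them type $*$. For each $s$ and each $0\le a\le k$, add a path from $s$ to $\pi_a(s)$ through three new vertices of types $(a,1),(a,2),(a,3)$. If $\pi_a(s)=s$, this is a $4$-cycle. The graph so far is bipartite.

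Mark each of these vertices with its type. Give every edge inside a copy of $Q_\tau$ the weight $\hom(Q_\tau,Q_\tau)^{-1/e(Q_\tau)}$. Call the result $G$.

Every vertex of $G$ is adjacent to at most one point. Let $Y$ be the set of vertices adjacent to no point; it contains all the points. Fix a point $s_0$, and take disjoint copies $G\times\{j\}$ for $j\in\mathbb F_2^Y$. Let $\mathbf e_y$ be the basis vector indexed by $y$. For each $y\in Y$ and each $j$, join $(y,j)$ to

- $(y,\,j+\mathbf e_y)$ if $y$ is a point;
- $(s_0,\,j+\mathbf e_y)$ otherwise.

Now every vertex is adjacent to exactly one point. The edges between any two copies form a matching, and the hypercube is triangle-free. So no new edge lies in a triangle. Finally, add a separate vertex $o$ with a loop.

Let $W$ be the step graphon of this weighted graph, with equal steps. A rooted density in $W$ equals the corresponding weighted homomorphism count times a positive constant that depends only on the rooted graph. So we may check (A)–(C) using counts.

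The neighbourhood of a marked vertex of type $\tau$ induces $Q_\tau$ together with isolated vertices. The neighbourhood of any other vertex $z\ne o$ induces a bipartite graph. Hence the weighted count of the mark $\tau$ is $1$ at vertices of type $\tau$ and at $o$, and is $0$ elsewhere.

Each edge between copies joins a point to a copy of a vertex of $Y$. Vertices of types $(a,1)$ and $(a,3)$ are not in $Y$. So the path defining $A_a$ cannot use an edge between copies. It follows that $A_a$ is the permutation matrix acting as $\pi_a$ on the points of each copy and fixing $o$, extended by zero. This gives (A).

The function $\psi$ is the indicator of the points together with $o$. Every vertex has exactly one neighbour in that set, joined with weight $1$. This gives (B).

Since $\Sigma$ is nontrivial, no point is fixed by all the $\pi_a$. Thus $\varphi$ and $h$ are both the indicator of $o$. This gives (C).

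By (9), $t(H_1,W)=t(H_2,W)>0$. This value is less than $1$, so it equals $p^e$ for some $p\in(0,1)$. As $W$ is not constant, the pair is not forcing. This completes the proof of Theorem 2. ∎
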